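\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{localthm}{Theorem \ref{local}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
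\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Everywhere good categorical reduction]{Enriques surfaces with everywhere good categorical reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer proved that no Enriques surface over $\bbQ$ has good reduction at every prime. We show that this fails for twisted derived categories. There are infinitely many Enriques surfaces $S$ over $\bbQ$, each with a geometrically non-trivial Brauer class $\alpha$, such that $D^b(S,\alpha)$ is the generic fiber of a smooth and proper category over $\bbZ$. The reason is that the twisted derived category extends smoothly across degenerations to Coble surfaces. The examples are given by explicit equations.
\end{abstract}

\maketitle

{\bf Contents}
\begin{itemize}
\item[\S \ref{intro}] Introduction \hfill \pageref{intro}
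\item[\S \ref{prelim}] Preliminaries \hfill \pageref{prelim}
\item[\S \ref{extension}] The extension theorem \hfill \pageref{extension}
\item[\S \ref{surfaces}] The Enriques surfaces $S_n$ \hfill \pageref{surfaces}
\item[\S \ref{brauer}] The Brauer class \hfill \pageref{brauer}
\item[\S \ref{arithmetic}] Models over the integers \hfill \pageref{arithmetic}
\end{itemize}

\section*{Convention}
The letter $R$ denotes a principal ideal domain whose fraction field $K$ has characteristic different from $2$. We assume that the residue field $k=R/\pi$ of each prime element $\pi$ is finite or algebraically closed. The main case is $R=\bbZ$. Functors between derived categories are derived.

\section{Introduction}\label{intro}
Few varieties over $\bbQ$ have good reduction everywhere. By the theorems of J.-M. Fontaine \cite{Fontaine} and V. Abrashkin \cite{Abrashkin}, a surface with this property has $p_g=q=0$. This leaves Enriques surfaces as the first non-rational candidates. From his classification of Enriques surfaces with finite automorphism group, G. Martin \cite[\S 11]{Martin} obtained examples with very few bad primes. At several of these primes, the Enriques involution acquires fixed points and the surface degenerates to a Coble surface.

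S. Schr\"oer \cite{Schroer} then proved that there is no family of Enriques surfaces over $\bbZ$. T. Takamatsu \cite{Takamatsu} proved that only finitely many Enriques surfaces over a given number field have good reduction outside a given finite set of primes. Surfaces of negative Kodaira dimension over $\bbZ$ are treated by F. Bernasconi, G. Martin and Zs. Patakfalvi \cite{BMP}. Whether any surface of non-negative Kodaira dimension exists over $\bbZ$ is an open problem (see \cite{Payne}).

One may ask whether these theorems depend only on the derived category. A complex Enriques surface $S$ has $\Br(S)\cong\bbZ/2\bbZ$, so it has two derived categories, the ordinary one and the one twisted by the non-trivial class $\alpha$. Each of them determines $S$. This is due to T. Bridgeland and A. Maciocia \cite{BM} for $D^b(S)$ and to N. Addington and A. Wray \cite{AW} for $D^b(S,\alpha)$.

We say that a pair $(S,\alpha)$ over $K$ has \emph{good categorical reduction over $R$} if $D^b(S,\alpha)$ is equivalent to $\Perf(A\otimes_RK)$ for a smooth and proper dg algebra $A$ over $R$. Our main result is that the theorems of Schr\"oer and Takamatsu both fail for this notion. In this sense, there are noncommutative Enriques surfaces over the integers.

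For a parameter $n$, put
\[
e=n(16n+1),\qquad e'=(n+1)(16n+17),
\]
and let $Y_n\subseteq\bbP^5$ be given by
\begin{equation}\label{equations}
\begin{aligned}
u^2+uw-8(n+2)w^2+ev^2&=u'^2+u'w'-8nw'^2+8u'v'+4v'w'+e'v'^2,\\
uv-w^2&=u'v'-w'^2,\\
vw&=v'w'.
\end{aligned}
\end{equation}
Let $S_n$ be the minimal resolution of the quotient of $Y_n$ by the involution that changes the signs of $u',v',w'$.

\begin{mainthm}
Let $n$ be a positive integer such that $ee'$ is squarefree and every prime factor of $16n+17$ is congruent to $1$ modulo $4$.
\begin{enumerate}
\item $S_n$ is an Enriques surface of Picard rank $10$ over $\bbQ$. It carries a class $\alpha_n\in\Br(S_n)$ that remains non-trivial over $\bbC$.
\item The pair $(S_n,\alpha_n)$ has good categorical reduction over $\bbZ$.
\item There are infinitely many such $n$, the smallest being $n=6$. The categories $D^b(S_n,\alpha_n)$ fall into infinitely many equivalence classes, even over $\bbC$.
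\end{enumerate}
\end{mainthm}

\begin{remark*}
We do not construct a smooth and proper surface over $\bbZ$, so the open problem mentioned above remains open. Nor do we know whether the untwisted derived category of an Enriques surface can have a smooth and proper model over $\bbZ$. Remark \ref{untwisted} explains why our method needs the twist.
\end{remark*}

The proof has two parts. The first concerns the semistable degeneration of an Enriques surface to the union of a Coble surface and a plane, glued along a conic (see \cite{Morrison}). We call a regular family whose singular fibers are all of this kind a \emph{Coble family}. We show that the twisted derived category extends smoothly across such fibers. The local form of this statement is the following.

\begin{localthm}
Let $R$ be a henselian discrete valuation ring with algebraically closed residue field of characteristic different from $2$. Let $S$ be the generic fiber of a Coble family over $R$ with singular closed fiber. Then there is a geometrically non-trivial class $\alpha\in\Br(S)$ such that $(S,\alpha)$ has good categorical reduction over $R$.
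\end{localthm}

We remove from the derived category of the total space two exceptional objects supported on the singular fiber. This idea, and the periodicity argument in Lemma \ref{perfect}, come from the theory of absorption of singularities of A. Kuznetsov and E. Shinder \cite{KS}, where they are applied to nodes. The rank two bundle in that lemma is a twisted form of a bundle of P. Hacking \cite{Hacking}. Derived categories of degenerations of surfaces to cyclic quotient singularities were studied by Y. Kawamata \cite{Kawamata} and by J. Tevelev and G. Urz\'ua \cite{TU}. The role of the Brauer group for such singular surfaces was found by J. Karmazyn, Kuznetsov and Shinder \cite{KKS}. We give complete proofs, since we need twisted sheaves, the base $\bbZ$ and the prime $2$.

The second part is arithmetic. We need a Coble family over all of $\bbZ$ and a Brauer class on its total space. Equations \eqref{equations} are an instance of the classical construction of Enriques surfaces from two nets of conics \cite{Cossec}. The coefficients are chosen so that the discriminant cubics of the two nets differ by the cube of a coordinate. This identity controls the singularities in all characteristics at once.

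The paper is organized as follows. In \S\ref{prelim}, we fix notation for twisted sheaves and study the singular fibers of Coble families. In \S\ref{extension}, we construct smooth and proper models. The Coble family with generic fiber $S_n$ is constructed in \S\ref{surfaces} and its Brauer class in \S\ref{brauer}. In \S\ref{arithmetic}, we finish the proof of the Main Theorem and give an analogue over the complex affine line.

\section{Preliminaries}\label{prelim}

\subsection{Twisted sheaves and categorical models}
Let $\cX$ be a flat projective $R$-scheme. Every torsion class $\alpha\in H^2(\cX,\mathbb{G}_m)$ is represented by an Azumaya algebra \cite{deJong}, and we write $\Br(\cX)$ for the group of these classes. We denote by $D^b(\cX,\alpha)$ the bounded derived category of coherent $\alpha$-twisted sheaves, and by $\Perf(\cX,\alpha)$ the subcategory of perfect complexes. The two agree if $\cX$ is regular. An $\alpha$-twisted line bundle exists if and only if $\alpha=0$.

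We use the following standard facts (see \cite{BvdB}, \cite{Toen}). If $W$ is a twisted vector bundle of positive rank and $\cX\subseteq\bbP^r_R$, then $G_0=\bigoplus_{j=0}^rW(j)$ generates $\Perf(\cX,\alpha)$ under shifts, cones and direct summands. In the same sense, $G_0\boxtimes G_0^\vee$ generates $\Perf(\cX\times_R\cX,\alpha\boxtimes\alpha^{-1})$.

\begin{definition}
A dg algebra $A$ over $R$ is \emph{proper} if it is a perfect complex of $R$-modules. It is \emph{smooth} if it is a perfect module over $A\otimes_RA^{\rm op}$. Let $S$ be a smooth projective variety over $K$ and let $\alpha\in\Br(S)$. The pair $(S,\alpha)$ has \emph{good categorical reduction over $R$} if there are a smooth and proper $A$ and a $K$-linear equivalence of dg categories
\[
\Perf(A\otimes_RK)\simeq D^b(S,\alpha).
\]
\end{definition}

We call $\alpha$ \emph{geometrically non-trivial} if it is non-zero on $S_{\bar K}$. By specialization, it is then non-zero on $S_L$ for every field $L\supseteq K$.

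\subsection{Coble families}

\begin{definition}
A \emph{Coble family} over $R$ is a regular, flat and projective $R$-scheme $\cX$ whose generic fiber $S$ is an Enriques surface, and each of whose singular fibers is a reduced divisor $X=V+E$ with the following properties:
\begin{enumerate}
\item $V$ is a smooth and geometrically connected surface over $k$, and $E\cong\bbP^2_k$.
\item $V$ and $E$ meet transversally along a smooth conic $C\subseteq E$.
\end{enumerate}
\end{definition}

By our convention on $k$, we have $C\cong\bbP^1_k$. The divisor $V+E$ is principal, so
\begin{equation}\label{normal}
\cO_E(E)=\cO_E(-C),\quad \cO_V(V)=\cO_V(-C),\quad \deg\cO(V)|_C=4,\quad \deg\cO(E)|_C=-4.
\end{equation}

\begin{lemma}\label{coble}
The surface $V$ is geometrically rational and $\omega_V^{2}\cong\cO_V(-C)$. If $k$ is algebraically closed, or if $\Pic(S)$ has rank $10$, then $\Br(V)=0$.
\end{lemma}

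\begin{proof}
We may localize $R$ at $\pi$. Let $\omega=\omega_{\cX/R}$. Since $\omega^2$ is trivial on $S$, we have $\omega^2\cong\cO(aE)$ for some $a$. Adjunction gives $\omega|_E\cong\cO_E(-1)$, so $a=1$. Adjunction on $V$ now gives $\omega_V^2\cong\cO_V(-C)$. In particular, $\omega_V$ and $\omega_V^2$ have no non-zero sections. Moreover,
\[
1=\chi(\cO_X)=\chi(\cO_V)+\chi(\cO_E)-\chi(\cO_C)=\chi(\cO_V),
\]
so $H^1(V,\cO_V)=0$. Thus $V_{\bar k}$ is rational by the criterion of Castelnuovo and Zariski. As $K_V^2=C^2/4=-1$, its Picard rank is $11$.

It follows that $\Br(V_{\bar k})=0$. Since $\Br(k)=0$, the group $\Br(V)$ embeds into $H^1(k,\Pic(V_{\bar k}))$. Assume that $\Pic(S)$ has rank $10$. After twisting by a multiple of $E$, the square of any line bundle on $\cX$ is trivial on $E$. The restrictions of the resulting bundles to $V$ have the same intersection numbers as their restrictions to $S$, and they are orthogonal to $C$. Together with $C$, they span a lattice of rank $11$. Hence the Galois group acts trivially on the lattice $\Pic(V_{\bar k})$, and $H^1(k,\Pic(V_{\bar k}))=0$.
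\end{proof}

The next lemma is the only place in the proof of Theorem \ref{extensionthm} where the non-triviality of $\alpha$ is used.

\begin{lemma}\label{parity}
Let $\alpha\in\Br(\cX)$ be geometrically non-trivial on $S$, and assume $\Br(V)=0$. Then there are $\alpha$-twisted line bundles $M_E$ on $E$ and $M_V$ on $V$ with
\[
\deg\big(M_V|_C\otimes M_E|_C^{-1}\big)=5.
\]
\end{lemma}

\begin{proof}
Twisted line bundles $M_E$ and $M_V$ exist because $\Br(E)=\Br(V)=0$. Twisting $M_E$ by $\cO_E(1)$ changes the degree in question by $2$. It is therefore enough to show that this degree is odd.

If it is even, we can make it zero. Then $M_E$ and $M_V$ glue to a twisted line bundle on $X$. We have $H^2(X,\cO_X)=0$ by Lemma \ref{coble}, so this line bundle lifts to all infinitesimal neighborhoods of $X$. By Grothendieck's existence theorem, applied to modules over an Azumaya algebra, it lifts to $\cX_{\hat R}$, where $\hat R$ is the completion of $R$ at $\pi$. So $\alpha$ vanishes on $S$ after a field extension, which is a contradiction.
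\end{proof}

\begin{remark}\label{untwisted}
For $\alpha=0$ the degree in Lemma \ref{parity} is always even, because $C$ is divisible by $2$ both in $\Pic(V)$ and in $\Pic(E)$.
\end{remark}

\section{The extension theorem}\label{extension}

\begin{theorem}\label{extensionthm}
Let $\cX$ be a Coble family over $R$ with generic fiber $S$, and let $\alpha\in\Br(\cX)$ be geometrically non-trivial on $S$. Assume that $\Pic(S)$ has rank $10$, or that the residue fields of $R$ are algebraically closed. Then $(S,\alpha)$ has good categorical reduction over $R$. The model $A$ can be chosen so that $\Perf(A\otimes_Rk)\simeq D^b(\cX_k,\alpha)$ whenever $\cX_k$ is smooth.
\end{theorem}

We keep these hypotheses until the end of the proof.

\subsection{The model}
For each singular fiber $X=V+E$, choose $M_E$ and $M_V$ as in Lemma \ref{parity}. Let $\cF_E$ and $\cF_V$ be their direct images on $\cX$. Below, $Z$ stands for any component of a singular fiber.

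\begin{lemma}\label{pair}
We have $R\Gamma(Z,\cO_Z(Z))=0$, $\RHom(\cF_Z,\cF_Z)=k$ and $\RHom(\cF_V,\cF_E)=0$.
\end{lemma}

\begin{proof}
The restriction map $R\Gamma(\cO_Z)\to R\Gamma(\cO_C)=k$ is an isomorphism by Lemma \ref{coble}. With \eqref{normal}, this gives the first claim. The non-zero local Ext sheaves of $\cF_Z$ with itself are $\cO_Z$ and $\cO_Z(Z)$, which gives the second. Finally,
\[
R\mathcal{H}om(\cF_V,\cF_E)\cong\big(M_V|_C^{-1}\otimes M_E|_C\otimes\cO(V)|_C\big)[-1].
\]
The line bundle on the right has degree $-5+4=-1$, so it has no cohomology.
\end{proof}

Objects belonging to different fibers are orthogonal. Define
\[
\cD=\{F\in D^b(\cX,\alpha)\mid \RHom(\cF_Z,F)=0\text{ for all }Z\}.
\]
Since $\cX$ is regular, the graded spaces $\Ext^*(\cF_Z,F)$ and $\Ext^*(F,\cF_Z)$ are finite-dimensional over $k$ for every $F$. Left mutation through the $\cF_V$ and then through the $\cF_E$ therefore defines a left adjoint to the inclusion of $\cD$. By Grothendieck duality, $\cD$ is also the left orthogonal of the objects $\cF_Z\otimes\omega_{\cX/R}$. Right mutation through these defines a right adjoint.

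Let $G\in\cD$ be the image of the generator $G_0$ under the left adjoint, and put
\[
A=\RHom(G,G).
\]
Then $G$ generates $\cD$, and $A$ is proper over $R$. The map $G_0\to G$ is an isomorphism away from the singular fibers. Hence $\Perf(A\otimes_RK)\simeq D^b(S,\alpha)$, and the same holds for the smooth closed fibers. It remains to prove that $A$ is smooth.

\subsection{Objects on a singular fiber}

\begin{lemma}\label{perfect}
Let $i\colon X\to\cX$ be the inclusion of a singular fiber and let $F\in D^b(X,\alpha)$. If $i_*F\in\cD$, then $F$ is a perfect complex on $X$.
\end{lemma}

\begin{proof}
Let $\mathcal{T}\subseteq D^b(X,\alpha)$ consist of the objects $H$ with $\Ext^j_X(H,F)=0$ for $j\gg0$. This is a thick subcategory and it contains all perfect complexes.

Regard $M_Z$ as a sheaf on $X$. Since $X$ is a principal divisor, there is an exact triangle
\[
M_Z[1]\to i^*i_*M_Z\to M_Z .
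\]
We have $\RHom_X(i^*i_*M_Z,F)=\RHom(\cF_Z,i_*F)=0$. Therefore $\Ext_X^j(M_Z,F)\cong\Ext_X^{j+2}(M_Z,F)$ for all $j$. These groups vanish for $j\ll0$, so they all vanish. Thus $M_E$ and $M_V$ lie in $\mathcal{T}$.

Let $Q=T_E(-1)$. The conic $C\cong\bbP^1$ is embedded by a complete linear system. So $Q^\vee|_C$ is the kernel of $H^0(\cO_{\bbP^1}(2))\otimes\cO_{\bbP^1}\to\cO_{\bbP^1}(2)$, and $Q|_C\cong\cO_{\bbP^1}(1)^{\oplus2}$ in every characteristic. The line bundle $M_V(C)|_C\otimes M_E|_C^{-1}$ has degree $5-4=1$. Hence $M_V(C)^{\oplus2}$ and $M_E\otimes Q$ glue to a twisted vector bundle $W$ on $X$. The sequence
\[
0\to M_V^{\oplus2}\to W\to M_E\otimes Q\to0
\]
shows that $M_E\otimes Q\in\mathcal{T}$.

Choose a $k$-point $x\in E\setminus C$. Its skyscraper sheaf is perfect on $X$. On $E$ we have the Euler sequence and the Koszul sequence of a section of $Q$ vanishing at $x$:
\[
0\to\cO(-1)\to\cO^{\oplus3}\to Q\to0,\qquad 0\to\cO\to Q\to\mathcal{I}_x(1)\to0 .
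\]
Tensoring them with $M_E$, we find that $M_E(-1)$ and $M_E(1)$ lie in $\mathcal{T}$. By Beilinson's theorem, $\mathcal{T}$ contains every coherent twisted sheaf on $E$.

In particular, $\Ext_X^j(k(y),F)=0$ for $j\gg0$ and every closed point $y\in C$. The class $\alpha$ is trivial on the completed local ring at $y$, so this says that $F$ has finite injective dimension at $y$. As $X$ is Gorenstein, $F$ is perfect at $y$. Outside $C$, the scheme $X$ is regular.
\end{proof}

\subsection{Proof of the extension theorem}
Write $\cX^2=\cX\times_R\cX$ and $\beta=\alpha\boxtimes\alpha^{-1}$. For $P\in D^b(\cX^2,\beta)$ and $F\in D^b(\cX,\alpha)$, put
\[
\Phi_P(F)={\rm pr}_{1*}(P\otimes{\rm pr}_2^*F).
\]

\begin{proposition}\label{kernel}
There are a perfect complex $\cK\in D^b(\cX^2,\beta)$ and a morphism $\cO_\Delta\to\cK$ from the structure sheaf of the diagonal such that $F\to\Phi_\cK(F)$ is an isomorphism for all $F\in\cD$.
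\end{proposition}

\begin{proof}
For a component $Z$ of a singular fiber $X$, let $\iota\colon Z\times_kX\to\cX^2$ be the inclusion of the Cartier divisor ${\rm pr}_1^{-1}(Z)$. The functor
\[
\Psi_Z\colon D^b(X,\alpha^{-1})\to D^b(\cX^2,\beta),\qquad H\mapsto\iota_*(M_Z\boxtimes_kH),
\]
has the right adjoint $\Psi_Z^!(P)={\rm pr}_{2*}({\rm pr}_1^*M_Z^{-1}\otimes\iota^!P)$. The cone of the unit $H\to\Psi_Z^!\Psi_ZH$ is $H\otimes_kR\Gamma(\cO_Z(Z))[-1]$, which is zero by Lemma \ref{pair}. So $\Psi_Z$ is fully faithful. In the same way, $\Psi_V^!\Psi_EH=H\otimes_kR\Gamma(\cO_{\bbP^1}(-1))[-1]=0$. Adjunction and the projection formula give
\begin{align}
\RHom(\cF_Z,\Phi_P(F))&\cong R\Gamma(X,\Psi_Z^!P\otimes i^*F),\label{formula1}\\
\Phi_{\Psi_ZH}(F)&\cong\cF_Z\otimes_kR\Gamma(X,H\otimes i^*F).\label{formula2}
\end{align}

Start with $P=\cO_\Delta$. For each singular fiber, replace $P$ by the cone of $\Psi_V\Psi_V^!P\to P$, and then by the cone of $\Psi_E\Psi_E^!P\to P$. This yields a morphism $\cO_\Delta\to\cK$ with $\Psi_Z^!\cK=0$ for all $Z$. By \eqref{formula1}, $\Phi_\cK$ takes values in $\cD$. By \eqref{formula1} and \eqref{formula2}, none of the steps changes $\Phi_P(F)$ when $F\in\cD$.

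It remains to see that $\cK$ is perfect. Over the primes with smooth fiber, $\cX^2$ is regular. Let $y$ be a closed point of a singular fiber $X$. As $\Br(k(y))=0$, we may regard $k(y)$ as a twisted sheaf, and it is perfect on $\cX$. Hence the derived restriction $\cK_y$ of $\cK$ to ${\rm pr}_2^{-1}(y)=X_{k(y)}$ is bounded. Let $\nu\colon X_{k(y)}\to X$ be the projection, which is finite \'etale. Then
\[
i_*\nu_*\cK_y=\Phi_\cK(k(y))\in\cD.
\]
By Lemma \ref{perfect}, $\nu_*\cK_y$ is perfect. So is $\cK_y$, being a direct summand of $\nu^*\nu_*\cK_y$. Thus the derived fiber of $\cK$ at every closed point of $\cX^2$ is bounded, and $\cK$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extensionthm}]
By the K\"unneth formula, the endomorphism dg algebra of $G\boxtimes G^\vee$ is $A\otimes_RA^{\rm op}$. Therefore
\[
B(P)=\RHom(G\boxtimes G^\vee,P)\cong\RHom(G,\Phi_P(G))
\]
defines an exact functor from $D^b(\cX^2,\beta)$ to the derived category of $A$-bimodules. It sends $\cO_\Delta$ to the diagonal bimodule $A$. By Proposition \ref{kernel}, $A\cong B(\cK)$.

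We have $B(G_0\boxtimes G_0^\vee)\cong\RHom(G,G_0)\otimes_R\RHom(G_0,G)$. In the first factor we may replace $G_0$ by its image under the right adjoint to the inclusion of $\cD$. In the second we may replace it by its image under the left adjoint. As $G$ generates $\cD$, both factors are perfect $A$-modules, and so $B(G_0\boxtimes G_0^\vee)$ is a perfect bimodule. The perfect complex $\cK$ lies in the thick subcategory generated by $G_0\boxtimes G_0^\vee$. Hence $A\cong B(\cK)$ is a perfect bimodule, and $A$ is smooth.
\end{proof}

\subsection{The local case}

\begin{theorem}\label{local}
Let $R$ be a henselian discrete valuation ring with algebraically closed residue field of characteristic different from $2$. Let $S$ be the generic fiber of a Coble family over $R$ with singular closed fiber. Then there is a geometrically non-trivial class $\alpha\in\Br(S)$ such that $(S,\alpha)$ has good categorical reduction over $R$.
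\end{theorem}

\begin{proof}
The class $h\in H^2(E,\mu_2)$ of a line restricts to zero on the conic $C$. By the Mayer--Vietoris sequence, some class in $H^2(X,\mu_2)$ restricts to $h$ on $E$ and to $0$ on $V$. By proper base change, it comes from a class $\eta\in H^2(\cX,\mu_2)$.

The degree of $\eta^2$ on $X$ is $1\in\bbZ/2\bbZ$. The trace map is compatible with specialization, so the degree on $S_{\bar K}$ is $1$ as well. The intersection form of an Enriques surface is even. Hence $\eta$ is not the class of a line bundle on $S_{\bar K}$, and its image $\alpha\in\Br(\cX)$ is geometrically non-trivial. Now apply Theorem \ref{extensionthm}.
\end{proof}

\section{The Enriques surfaces $S_n$}\label{surfaces}
In this section and the next, $K$ has characteristic zero, and $n\in R$ is such that $ee'$ is non-zero and squarefree. We regard $Y=Y_n$ as a subscheme of $\bbP^5_R$. The group scheme $\mu_2$ acts on it by scaling $u',v',w'$.

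\begin{theorem}\label{family}
The surface $S_n$ is an Enriques surface with $\Pic(S_n)$ of rank $10$. It is the generic fiber of a Coble family $\cX$ over $R$ whose singular fibers lie over the primes dividing $ee'$.
\end{theorem}

\subsection{Two nets of conics}
Put $x=(u,v,w)$ and $x'=(u',v',w')$. Write the equations \eqref{equations}, in order, as $q_j(x)=q'_j(x')$ for $j=0,1,2$. For $t=(t_0,t_1,t_2)$, put $Q_t=\sum t_jq_j$ and $Q'_t=\sum t_jq'_j$.

In every characteristic, the conic $au^2+bv^2+cw^2+dvw+fuw+guv$ is singular if and only if its half-discriminant $4abc+dfg-ad^2-bf^2-cg^2$ vanishes. The half-discriminants of $Q_t$ and $Q'_t$ are
\begin{align*}
\delta(t)&=(t_1+8(n+2)t_0)(t_1^2-4et_0^2)+t_0t_1t_2-t_0t_2^2-et_0^3,\\
\delta'(t)&=(t_1+8nt_0)\big((t_1+8t_0)^2-4e't_0^2\big)\\
&\qquad+t_0(t_1+8t_0)(t_2+4t_0)-t_0(t_2+4t_0)^2-e't_0^3 .
\end{align*}
Using $e'-e=32n+17$, we find $\delta-\delta'=((32n+1)^2-64e)\,t_0^3$. That is,
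\begin{equation}\label{key}
\delta-\delta'=t_0^3 .
\end{equation}

The only common zeros of $q_1$ and $q_2$ are $(1:0:0)$ and $(0:1:0)$. So the net $(q_j)$ has a base point only modulo the primes dividing $e$, and this point is $(0:1:0)$. The same holds for $(q'_j)$ and $e'$. Since $e$ and $e'$ are coprime, the $q_j(x)$ vanish simultaneously on $Y$ only at the following closed points:
\[
y_\pi=(0:1:0:0:0:0)\ \text{ for }\pi\mid e,\qquad y_\pi=(0:0:0:0:1:0)\ \text{ for }\pi\mid e'.
\]
These are the fixed points of $\mu_2$.

Let $U,U'\subseteq\bbP^2_R$ be the complements of the base points of the two nets. The complement of the $y_\pi$ in $Y$ is a $\mu_2$-torsor over the fiber product
\[
\mathcal{S}=U\times_{\bbP^2}U'
\]
of the maps $q=(q_0:q_1:q_2)$ and $q'=(q'_0:q'_1:q'_2)$. Let $\sigma$ be the section of $\mathcal{S}$ given by $x=x'=(1:0:0)$.

\begin{lemma}\label{smooth}
The scheme $\mathcal{S}\setminus\sigma$ is smooth of relative dimension $2$ over $R$.
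\end{lemma}

\begin{proof}
Suppose that $q$ and $q'$ are not transversal at a geometric point $(x,x')$ of a fiber of $\mathcal{S}$. Then there is a line $t$ through their common image such that the conic $Q_t$ is singular at $x$ and $Q'_t$ is singular at $x'$. So $\delta(t)=\delta'(t)=0$. By \eqref{key}, $t_0=0$, and then $t_1=0$. Hence $Q_t=vw$ and $Q'_t=v'w'$, and $(x,x')$ lies on $\sigma$.
\end{proof}

\subsection{The singular section}

\begin{lemma}\label{A8}
The completion of $\mathcal{S}$ along $\sigma$ has coordinate ring $R[[a,b,z]]/(ab-z^9)$.
\end{lemma}

\begin{proof}
Near $\sigma$, the scheme $\mathcal{S}$ is defined by the three equations
\[
F_j=q_j(1,v,w)-\lambda q'_j(1,v',w')\in R[[v,w,v',w',\lambda-1]].
\]
The linear parts of $F_0$ and $F_1$ are $w-w'-8v'-(\lambda-1)$ and $v-v'$. Thus $F_0,F_1,v,w,w'$ are formal coordinates. The restriction of $F_2$ to $F_0=F_1=0$ is $v(w-w')$ plus terms of higher order. Absorbing the terms divisible by $v$ or by $w-w'$ degree by degree, we bring it to the form $ab+g(z)$ with $g\in R[[z]]$. It suffices to show that $g$ has order $9$ over $K$ and over every residue field of $R$, for then $g$ is a unit times $z^9$.

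We work over one of these fields. For a power series $\Theta$, let $I(\Theta)=(\Theta)+\fm J$, where $\fm$ is the maximal ideal and $J$ is generated by the partial derivatives of $\Theta$. This ideal does not depend on the coordinates. Suppose that
\begin{equation}\label{normalform}
\Theta=a_1b_1+a_2b_2+a_3b_3+\varepsilon z^m
\end{equation}
in some coordinates, with $\varepsilon$ a unit and $2\le m\le\infty$. Nakayama's lemma gives $I(\Theta)=\fm\cdot(a_1,b_1,\dots,a_3,b_3)+(z^m)$, which has colength $m+6$. So $m$ is determined by $\Theta$.

We apply this to $\Theta=t_0F_0+t_1F_1+F_2$, where $t_0,t_1$ are two further variables. On the one hand,
\[
\Theta=(t_0+h_0)F_0+(t_1+h_1)F_1+ab+g(z),
\]
where $h_0,h_1\in\fm$ do not involve $t_0,t_1$. This has the form \eqref{normalform}, with $m$ the order of $g$.

On the other hand, $\Theta=Q_t(1,v,w)-\lambda Q'_t(1,v',w')$ with $t=(t_0,t_1,1)$. The binary form $Q_t(0,v,w)$ is congruent to $vw$ modulo $(t_0,t_1)$. So it splits into linear factors, and its discriminant $\kappa$ is a unit with constant term $1$. After an affine change of $v,w$, we obtain $Q_t(1,v,w)=v_1w_1-\delta/\kappa$. The same applies to $Q'_t$. With \eqref{key}, we get
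\[
\Theta=v_1w_1-\lambda v'_1w'_1+\delta\mu-\lambda t_0^3/\kappa',\qquad \mu=\lambda/\kappa'-1/\kappa .
\]
Now $\delta-t_1^3$ is a unit times $t_0$. Hence $v_1,w_1,v'_1,w'_1,\delta,\mu,t_1$ are coordinates, and $-\lambda t_0^3/\kappa'=\varepsilon t_1^9+\delta h$ with $\varepsilon$ a unit and $h\in\fm^2$. Replacing $\mu$ by $\mu+h$, we reach the form \eqref{normalform} with $m=9$.
\end{proof}

\subsection{Degenerations}

\begin{lemma}\label{fixed}
Near $y_\pi$, the scheme $Y$ is a hypersurface $N(y)+h(y)=\varpi$ in $\bbA^3_R$, on which $\mu_2$ acts by scaling $y=(y_1,y_2,y_3)$. Here $N$ is a quadratic form defining a smooth conic modulo $\pi$, the polynomial $h$ has only terms of even degree at least $4$, and $\varpi$ is a uniformizer at $\pi$.
\end{lemma}

\begin{proof}
Let $\pi\mid e$. In the chart $v=1$, the last two equations in \eqref{equations} give $w=v'w'$ and $u=w^2+u'v'-w'^2$. The first equation becomes
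\[
q'_0(x')-\big(u^2+uw-8(n+2)w^2\big)=e .
\]
We take $y=x'$, $N=q'_0$ and $\varpi=e$. Since $e$ divides $\delta(1,0,0)$, the half-discriminant of $N$ is $-1$ modulo $\pi$ by \eqref{key}.

Let $\pi\mid e'$. In the chart $v'=1$, we eliminate $u'$ and $w'$ in the same way and obtain
\[
(q_0-8q_1-4q_2)(x)-\big(u'^2+u'w'-8(n-1)w'^2\big)=e' .
\]
We take $y=x$, $N=q_0-8q_1-4q_2$ and $\varpi=e'$. Since $e'$ divides $\delta'(1,-8,-4)$, the half-discriminant of $N$ is $1$ modulo $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Blow up the points $y_\pi$ in $Y$ and take the quotient by $\mu_2$. The result is a projective $R$-scheme. It is the union of $\mathcal{S}$ and one plane $E\cong\bbP^2_k$ for each $\pi\mid ee'$. In the coordinates $s=y_1^2$, $a=y_2/y_1$ and $b=y_3/y_1$, it is given by
\[
s\cdot\big(N(1,a,b)+s\,\tilde h(s,a,b)\big)=\varpi
\]
for some polynomial $\tilde h$. The other two charts are similar. So the quotient is regular along $E=\{s=0\}$. Its fiber over $\pi$ is reduced, and the rest of this fiber meets $E$ transversally in the smooth conic $N=0$.

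By Lemma \ref{A8}, four successive blow-ups of sections resolve the singularity along $\sigma$ in all fibers at once. Let $\cX$ be the resulting scheme. By Lemma \ref{smooth}, it is smooth over $R$ outside the planes $E$.

The surface $Y_{\bar K}$ is a complete intersection of three quadrics with two singularities of type $A_8$, and the involution has no fixed points on it. Its minimal resolution is therefore a K3 surface with a free involution. Hence $\cX_K=S_n$ is an Enriques surface. The fibers of $\cX$ are geometrically connected by Zariski's connectedness theorem. As the conics are geometrically connected, so are the surfaces $V$. Thus $\cX$ is a Coble family.

It remains to compute the Picard rank. The eight exceptional curves over $\sigma$ are defined over $K$. So is the pullback $H$ of a line under the first projection $\mathcal{S}_K\to\bbP^2$, and $H^2=4$. These classes span a sublattice $\Lambda$ of rank $9$ and determinant $\pm36$ in the even unimodular lattice $\Num((S_n)_{\bar K})$ of rank $10$. A non-trivial isometry fixing $\Lambda$ pointwise is the reflection in a primitive vector $r$ spanning $\Lambda^\perp$. Unimodularity and evenness force $r^2=-2$. Then $\Lambda$ has finite index in the lattice $r^\perp$ of determinant $\pm2$. This is impossible, as $18$ is not a square. So the Galois action on $\Num((S_n)_{\bar K})$ is trivial, and $\Pic(S_n)$ has rank $10$.
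\end{proof}

\section{The Brauer class}\label{brauer}

\subsection{An elliptic fibration}
On the open subset of $\mathcal{S}$ where $q_2\ne0$, put
\[
\xi=w/v,\qquad \xi'=w'/v',\qquad m=q_1(x)/q_2(x)=q'_1(x')/q'_2(x'),\qquad \tau=\xi'/\xi .
\]
Then $u/w=m+\xi$ and $u'/w'=m+\xi'$. In the coordinates $\xi,\xi',m$, this open subset is given by the single equation $q_0/q_2=q'_0/q'_2$, namely
\begin{equation}\label{affine}
\begin{split}
&\xi\big((m+\xi)^2+m+\xi-8(n+2)\big)+e/\xi\\
&\qquad=\xi'\big((m+\xi')^2+m+\xi'-8n\big)+8(m+\xi')+4+e'/\xi'.
\end{split}
\end{equation}
It is quadratic in $m$, with leading coefficient $\xi-\xi'$. Put
\[
\zeta=(\xi-\xi')(2m+1)+2(\xi^2-\xi'^2-4).
\]
Completing the square turns \eqref{affine} into
\[
\zeta^2=4\tau(1-\tau)^2\xi^4+(1-\tau)\big(32n+33-(32n+1)\tau\big)\xi^2+64-4(1-\tau)(e-e'/\tau).
\]
The right-hand side factors. With $z=\zeta/(1-\tau)$, the function field of $S_n$ is $K(\tau,\xi,z)$, where
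\begin{equation}\label{quartic}
\tau z^2=\varphi\,(4\varphi+1),\qquad \varphi=\tau\xi^2+c,\qquad c=4n+\frac4{1-\tau}.
\end{equation}

On $Y$ we have $\tau=(v/v')^2$. So $\sqrt\tau$ generates the function field of the K3 cover, and $\tau$ has even order along every prime divisor of $S_n$. By \eqref{quartic}, $\tau$ defines an elliptic fibration of $S_n$. Its double fibers lie over $0$ and $\infty$. The Jacobian of $z^2=a_0\xi^4+a_1\xi^2+a_2$ is $y^2=x(x^2-2a_1x+a_1^2-4a_0a_2)$. Hence the Jacobian of this fibration is
\begin{equation}\label{jacobian}
J\colon\quad y^2=x\big(x^2-2(8c+1)x+1\big).
\end{equation}
It has good reduction at $\tau=\infty$, where $(8c+1)^2-1$ takes the value $64e\ne0$.

\begin{definition}
Let $\alpha_n\in\Br(K(S_n))$ be the class of the quaternion algebra $(4\varphi+1,\tau-1)$.
\end{definition}

\subsection{Extension to the integral model}

\begin{proposition}\label{unramified}
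Assume that $-1$ is a square modulo every prime of $R$ dividing $16n+17$. Then $\alpha_n\in\Br(\cX)$.
\end{proposition}

\begin{proof}
The scheme $\cX$ is regular. By purity for the Brauer group \cite{Cesnavicius}, it suffices to show that $\alpha_n$ extends over the generic point of each prime divisor. This can be checked after completion. Let $\nu$ be the valuation of the divisor. We write $\sim$ for equality modulo squares in the completed function field.

\smallskip
\emph{Horizontal divisors.} Suppose first that $\nu(\tau-1)>0$. Then $\tau$ and $1+n(1-\tau)$ are squares. The identity
\[
(1-\tau)\varphi=4\big(1+n(1-\tau)\big)-(\tau-1)\tau\xi^2
\]
shows that $(1-\tau)\varphi$ is a norm from the algebra generated by $\sqrt{\tau-1}$. So is $1-\tau$, and hence $(\varphi,\tau-1)=0$. Since $4\varphi+1\sim\tau\varphi\sim\varphi$, the class $\alpha_n$ vanishes in the completion.

Suppose now that $\nu(\tau-1)\le0$. Then $\nu(\tau-1)$ is even, because $\nu(\tau)$ is, and $\nu(c)\ge0$. If $\nu(\varphi)<0$, then $\nu(4\varphi+1)=\nu(\tau\xi^2)$ is even. If $\nu(\varphi)\ge0$, then one of $\varphi$ and $4\varphi+1$ is a unit, and $\nu(4\varphi+1)$ is even by \eqref{quartic}. Both entries of the symbol have even valuation, so $\alpha_n$ is unramified.

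\smallskip
\emph{Smooth fibers and the components $V$.} In every characteristic, $q$ and $q'$ are non-constant on the two lines making up the conic $q_2=0$. So $q_2$ vanishes only on a curve in each fiber of $\mathcal{S}$, and \eqref{affine} holds at the generic point of our divisor. For $\xi=\xi'$, that equation becomes
\[
24\xi+8m+4+(32n+17)/\xi=0,
\]
which is a non-trivial relation in every characteristic. Hence $\tau\neq1$ at the generic point. It follows from \eqref{affine} that the residues of $\xi$ and $\tau$ are algebraically independent. Thus $\varphi$ is integral, and $\tau-1$ and $4\varphi+1$ are units. The equation $\theta^2+\theta=\varphi$ defines an \'etale quadratic algebra with discriminant $4\varphi+1$. The cyclic algebra attached to it and to the unit $\tau-1$ is an Azumaya algebra representing $\alpha_n$. This includes residue characteristic $2$.

\smallskip
\emph{The planes $E$.} Let $\pi\mid e$. In the chart $v=1$, the functions $1/\tau=v'^2$ and $\tau\xi^2=w'^2$ vanish on $E$. So $\varphi$ has residue $4n$. If $\pi\mid n$, then $\theta^2+\theta=\varphi$ has a solution by Hensel's lemma, and $4\varphi+1$ is a square. If $\pi\mid16n+1$, then $2$ is a unit and $\varphi$ has residue $-1/4$. Hence $4\varphi+1\sim\tau\varphi\sim-\tau$ and $\tau-1\sim\tau$, so that $\alpha_n=(-\tau,\tau)=0$.

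Let $\pi\mid e'$. In the chart $v'=1$, the functions $\tau=v^2$ and $\tau\xi^2=w^2$ vanish on $E$. So $\varphi$ has residue $4(n+1)$. If $\pi\mid n+1$, then $4\varphi+1$ is a square as before. If $\pi\mid16n+17$, then $2$ is a unit and $\tau-1\sim-1$ is a square by our assumption.
\end{proof}

\subsection{Non-triviality}
The next proof only uses that $n$ is an element of a field of characteristic zero with $ee'\ne0$.

\begin{proposition}\label{nontrivial}
The class $\alpha_n$ is geometrically non-trivial.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the smooth projective curve \eqref{quartic} over $F=\bar K(\tau)$. Let $L=F(\sqrt{\tau-1})$, and let $\rho$ generate ${\rm Gal}(L/F)$.

First, every divisor on $\Gamma_L$ has even degree. Indeed, $L$ embeds into $\bar K((\tau))$. In an extension of odd degree of the latter field, $\tau$ has odd valuation, while $c$ and $4c+1$ are units because $e'\ne0$. For any value of $\xi$ in this extension, $\varphi$ and $4\varphi+1$ are therefore non-zero and have the same valuation. So \eqref{quartic} has no solution there. The points at infinity require $\sqrt\tau$ and are excluded too.

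The function $4\varphi+1$ is a quadratic factor of the separable quartic $\varphi(4\varphi+1)$ in $\xi$. So its divisor on $\Gamma$ is $2D$, where $[D]\in J(F)$ has order exactly $2$.

Suppose that $\alpha_n$ vanishes over $\bar K$. Then $4\varphi+1=f\cdot\rho(f)$ for some $f\in L(\Gamma)$, and $\rho$ changes the sign of ${\rm div}(f)-D$. Divisors form a permutation module, so ${\rm div}(f)-D=\rho D'-D'$ for a divisor $D'$ on $\Gamma_L$. The degree of $D'$ is even. Subtracting a multiple of the divisor of poles of $\xi$, we may assume that it is zero. Thus $[D]=P-\rho P$ with $P\in J(L)$.

The extension $L/F$ is ramified at $\tau=\infty$, where $J$ has good reduction. Hence $P-\rho P$ reduces to zero there. But reduction is injective on torsion points in characteristic zero, a contradiction.
\end{proof}

\section{Models over the integers}\label{arithmetic}

\begin{lemma}\label{moduli}
A given complex Enriques surface is isomorphic to $S_n$ for only finitely many $n\in\bbC$ with $ee'\neq0$.
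\end{lemma}

\begin{proof}
A complex Enriques surface has finitely many elliptic fibrations up to automorphisms \cite{Namikawa}. So the $j$-invariants of its Jacobian fibrations take only finitely many values at the points under double fibers. By \eqref{jacobian}, one of these values for $S_n$ is
\[
\frac{\big(4(32n+1)^2-3\big)^3}{n(16n+1)},
\]
and this is a non-constant rational function of $n$.
\end{proof}

\begin{lemma}\label{sieve}
There are infinitely many positive integers $n$ such that $16n+17$ is prime and $ee'$ is squarefree.
\end{lemma}

\begin{proof}
Consider the primes $p\le x$ with $p\equiv113\pmod{14400}$, and write $p=16n+17$. Then $n\equiv6\pmod{900}$, so $n(n+1)(16n+1)$ is not divisible by $4$, $9$ or $25$. A prime $\ell\ge7$ divides at most one of its three factors, and $p$ divides none. Hence $ee'$ is squarefree unless $p\equiv17$, $1$ or $16\pmod{\ell^2}$ for some prime $\ell\ge7$.

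Fix a bound $B$. By the prime number theorem for arithmetic progressions, the proportion of our primes that avoid these classes for all $7\le\ell\le B$ is asymptotically at least
\[
\prod_{\ell\ge7}\Big(1-\frac3{\ell(\ell-1)}\Big)>0 .
\]
The primes $\ell>B$ exclude $O\big(x/(B\log x)+x^{3/4}\big)$ values of $p$. This follows from the Brun--Titchmarsh inequality for $\ell\le x^{1/4}$ and from the trivial bound for $x^{1/4}<\ell\le x^{1/2}$. For large $B$, a positive proportion of the primes remains.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $R=\bbZ$. By Theorem \ref{family}, $S_n$ is an Enriques surface of Picard rank $10$, and it is the generic fiber of a Coble family $\cX$. By Propositions \ref{unramified} and \ref{nontrivial}, the class $\alpha_n$ lies in $\Br(\cX)$ and is geometrically non-trivial. This proves (1), and (2) follows from Theorem \ref{extensionthm}.

The values $n=1,\dots,5$ violate the hypotheses. For $n=6$ we have $ee'=2\cdot3\cdot7\cdot97\cdot113$ and $16n+17=113$. Lemma \ref{sieve} gives infinitely many admissible $n$. By Lemma \ref{moduli}, they yield infinitely many complex Enriques surfaces. By \cite{AW}, two complex Enriques surfaces are isomorphic if their derived categories, twisted by the non-trivial Brauer classes, are equivalent. This proves (3).
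\end{proof}

The same construction applies with $n$ as a variable.

\begin{corollary}
There is a smooth and proper dg algebra over $\bbC[n]$ whose fiber at every $n\notin\{0,-1,-\frac1{16},-\frac{17}{16}\}$ has $D^b(S_n,\alpha_n)$ as its category of perfect modules. Each of these categories is equivalent to only finitely many of the others.
\end{corollary}

\begin{proof}
The ring $R=\bbC[n]$ satisfies the hypotheses of Theorem \ref{family} and Proposition \ref{unramified}, so Theorem \ref{extensionthm} applies. The last claim follows from Proposition \ref{nontrivial}, Lemma \ref{moduli} and \cite{AW}.
\end{proof}

\end{document}
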